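\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{defi}[thm]{DEFINITION}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\val}{{\rm val}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\numberwithin{equation}{section}

\begin{document}

\title{\bf Entropy Inequalities and the Exponential Rate of Repeated GHZ Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how fast the classical value decays under parallel repetition for three player games that are won with certainty by applying local phases to a GHZ state. We prove that the exponential rate is always at least $\sqrt3/2$, and that this constant is optimal: the rate of the GHZ game modulo $m$ tends to $\sqrt3/2$ as $m\to\infty$. The strategies come from Euclidean lattices. The matching upper bound rests on an analog in $(\Z/m^2\Z)^n$ of the entropy form of the sharp Young inequality, with an error that is uniform in $n$. For the original GHZ game we place the rate between $\sqrt3/2=0.866\dots$ and $2^{-1/6}=0.890\dots$. We do not determine it exactly, but we show that it equals $\sqrt3/2$ if a recent conjecture on sum--difference exponents holds.
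\end{abstract}

\centerline{Mathematics Subject Classification Numbers: 94A17, 11B30, 68Q17, 81P40}

\section{Introduction}

Let $\mu$ be a probability measure on a finite product $Q_1\times Q_2\times Q_3$, let $m\ge2$, and let $t$ be a function from the support of $\mu$ to $\Z/m\Z$. These data define a game $G$. A referee draws $q=(q_1,q_2,q_3)$ from $\mu$ and shows $q_i$ to the $i$th player. The players may not communicate, and they win if their three answers in $\Z/m\Z$ add up to $t(q)$.

In the repeated game $G^n$, each player receives the questions of $n$ independent rounds at once, and all rounds must be won. Let $\val(G^n)$ be the largest winning probability of a classical strategy. This sequence is supermultiplicative, so the {\em rate}
$$\omega(G)=\lim_{n\to\infty}\val(G^n)^{1/n}$$
exists.

We call $G$ a {\em phase game} if there are functions $\theta_i:Q_i\to\R$ such that, on the support of $\mu$, the sum $\theta_1(q_1)+\theta_2(q_2)+\theta_3(q_3)$ is an integer congruent to $t(q)$ modulo $m$. Quantum players never lose such a game. They share the state $m^{-1/2}\sum_{j=0}^{m-1}|jjj\rangle$, multiply $|j\rangle$ by $e^{2\pi\sqrt{-1}\,j\theta_i(q_i)/m}$, and measure in the Fourier basis. For $m=2$ there is a converse: Bene Watts and Helton \cite{BWH} proved that every three player XOR game with a perfect quantum strategy is a phase game.

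The basic example is the {\em GHZ game modulo $m$}, which we denote by $G_m$; see \cite{Boyer}. Its questions $x,y,z\in\{0,\dots,m-1\}$ are uniformly distributed subject to $m\mid x+y+z$, and its target is $(x+y+z)/m$. Here $\theta_i(x)=x/m$. The game $G_2$ is the GHZ game \cite{Mermin}, whose value is $3/4$. Two questions arise:
\medskip

\noindent{\it (1)} How small can $\omega(G)$ be for a phase game? In other words, how large can the quantum advantage per round be?
\medskip

\noindent{\it (2)} What are the rates $\omega(G_m)$, and in particular, what is the rate of the GHZ game?
\medskip

For a long time it was not known that $\omega(G_2)<1$. Verbitsky \cite{V} showed that repeated values tend to zero, and Dinur, Harsha, Venkat and Yuen \cite{DHVY} singled out the GHZ game as a hard case for quantitative bounds. Polynomial decay was proved by Holmgren and Raz \cite{HR}, and again in \cite{GHMRZ}. Braverman, Khot and Minzer \cite{BKM} obtained exponential decay by passing to $(\Z/4\Z)^n$, as we shall do. This was extended to a class of three player XOR games in \cite{BBKLM}, and to all XOR games by Braverman and Minzer \cite{BM}. These papers are concerned with the existence of exponential decay. The rate itself is known for the two player CHSH game, where it is $(1+\sqrt5)/4$; see \cite{Barak,DS,Amb}. To our knowledge it had not been located, even approximately, for the games $G_m$. We shall prove the following:

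\medskip
{\it Every phase game has $\omega(G)\ge\sqrt3/2$, and $\omega(G_m)\to\sqrt3/2$ as $m\to\infty$. For the GHZ game itself, and for all $n\ge 1$,
$$\frac1{140\sqrt n}\left(\frac{\sqrt3}2\right)^n\le\val(G_2^n)\le2^{-n/6}\ .$$}

Thus the first question is answered completely, and the second is answered asymptotically in $m$. For $m=2$, a gap of less than three percent remains.

The constant has a Euclidean origin. Put
$$\kappa=\log(2/\sqrt3)\ .$$
(Logarithms are natural unless a base is shown.) If $a,b,c$ are random vectors in $\R^n$ with $a+b+c=0$, then their differential entropies satisfy
\begin{equation}\label{young}
\tfrac23\big(h(a)+h(b)+h(c)\big)-h(a,b)\ge\kappa n\ ,
\end{equation}
with equality for suitable Gaussians. This is the sharp Young inequality of Beckner \cite{Beck} and Brascamp and Lieb \cite{BL}, in the dual form given by Carlen and Cordero--Erausquin \cite{CC}. Our upper bound for large $m$ is a discrete version of (\ref{young}).

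A strategy for $G_m^n$ amounts to a choice of digits for $(\Z/m^2\Z)^n$, and it wins when an addition produces no carry. For $n=1$ this problem was studied by Diaconis, Shao and Soundararajan \cite{DSS}. Our difficulty lies in the order of the limits. Since $n\to\infty$ first, we cannot approximate the group by a Euclidean space, and we must recover both the dimension and the Gaussian constant from entropy inequalities alone.

In Section 2 we construct the strategies. In Section 3 we prove the sharp upper bound for large $m$. In Section 4 we turn to the GHZ game, and in Section 5 we relate its exact rate to a conjecture of Shin \cite{Shin}.

\section{Strategies from Euclidean lattices}

\begin{thm}\label{lower}
For every phase game $G$ and every $n\ge1$,
$$\val(G^n)\ge\frac1{140\sqrt n}\left(\frac{\sqrt3}2\right)^n\ .$$
\end{thm}

The players will round their phase vectors to $\Z^n$ after a random shift. This is the dithered lattice rounding of information theory \cite{EZ}; other rounding strategies for repeated games appear in \cite{Barak}. For a measurable set $F\subset\R^n$, let $T(F)$ be the Lebesgue measure of $\{(x,y)\in F\times F:\ -x-y\in F\}$.

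\begin{lm}\label{round}
If $F$ is a measurable fundamental domain for $\Z^n$, then $\val(G^n)\ge T(F)$.
\end{lm}

\pf Let $w_1,w_2$ be independent and uniform on $[0,1)^n$, and let $w_3=-w_1-w_2$. The $i$th player applies $\theta_i$ to each of the $n$ questions and adds $w_i$, obtaining $y_i\in\R^n$. The player then finds the point $x_i\in F$ with $y_i-x_i\in\Z^n$, and answers $y_i-x_i$ modulo $m$.

The vector $y_1+y_2+y_3$ is integral and is congruent to the vector of targets. Hence the players win if $x_1+x_2+x_3=0$. For fixed questions, $x_1$ and $x_2$ are independent and uniform on $F$, and $x_3$ is the point of $F$ congruent to $-x_1-x_2$. So $x_1+x_2+x_3=0$ with probability $T(F)$. Some fixed choice of $w_1,w_2$ does at least as well as the average. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{lower}:} For $n=1$, take $F=[-1/2,1/2)$, which has $T(F)=3/4$.

Let $n\ge2$, and let $B$ be the centered ball of volume $V=2/9$. Siegel's theorem \cite{Siegel} states that, for a Haar random lattice $\Lambda$ of covolume one, the expected number of nonzero lattice points in a Borel set equals the volume of the set. Let $B_\Lambda$ consist of the points of $B$ that are congruent modulo $\Lambda$ to no other point of $B$. A given point of $B$ fails to lie in $B_\Lambda$ with probability at most $V$. Therefore some $\Lambda=g\Z^n$, with $\det g=1$, satisfies $T(B_\Lambda)\ge(1-3V)T(B)$. The set $g^{-1}B_\Lambda$ injects into $\R^n/\Z^n$, so it lies in a measurable fundamental domain $F$. Thus
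$$T(F)\ge(1-3V)V^2\,{\mathbb P}(U+U'\in B)\ ,$$
where $U,U'$ are independent and uniform on $B$.

If the angle between $U$ and $U'$ is at least $2\pi/3$, then
$$|U+U'|^2\le|U|^2+|U'|^2-|U||U'|\le\max(|U|,|U'|)^2\ .$$
Let $\beta_n$ be the volume of the unit ball in $\R^n$. A spherical cap of angular radius $\pi/3$ has at least the area of its base, and $\beta_{n-1}/\beta_n\ge\sqrt{n/2\pi}$. Hence
$${\mathbb P}(U+U'\in B)\ge\frac{\beta_{n-1}}{n\beta_n}\left(\frac{\sqrt3}2\right)^{n-1}\ge\frac1{\sqrt{2\pi n}}\left(\frac{\sqrt3}2\right)^{n-1}\ .$$
Since $\frac4{243}\cdot\frac2{\sqrt3}\cdot\frac1{\sqrt{2\pi}}>\frac1{140}$, Lemma \ref{round} gives the result. \qed

\section{The sharp rate for large modulus}

\begin{thm}\label{main}
We have $\lim_{m\to\infty}\omega(G_m)=\sqrt3/2$. Consequently, the infimum of $\omega(G)$ over all phase games is $\sqrt3/2$.
\end{thm}

By Theorem \ref{lower}, only the upper bound needs proof. Let $\Gamma=(\Z/m^2\Z)^n$. A {\em transversal} is a subset of $\Gamma$ that meets each coset of $m\Gamma$ exactly once. For $m=2$, the following reformulation is the starting point of \cite{BKM}.

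\begin{lm}\label{trans}
The number $m^{2n}\val(G_m^n)$ is the largest cardinality of
$$W=\{(a,b,c)\in A_1\times A_2\times A_3:\ a+b+c=0\}$$
over all transversals $A_1,A_2,A_3$.
\end{lm}

\pf To a strategy $f_i:\{0,\dots,m-1\}^n\to(\Z/m\Z)^n$ associate the transversal $A_i=\{x-mf_i(x)\}$. Every transversal arises in this way. The three elements that correspond to $x,y,z$ add up to zero exactly when $(x,y,z)$ is one of the $m^{2n}$ possible question triples and all rounds are won. \qed

\medskip
It is convenient to let random variables carry side information. A {\em source} in a finite abelian group is a random element $X$ of the group together with a finitely valued random variable $U$. We identify two sources if the conditional distribution of $X$ given $U$, viewed as a random measure, has the same law for both. All Shannon entropies and mutual informations below are conditioned on the side information of every source involved.

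Sums of sources are formed from independent copies, and $X^{(p)}$ is the sum of $p$ copies of $X$. The source $(X|V)$ is obtained by adding $V$ to the side information. For independent sources $S$ and $N$, put
$$R(S;N)=H(S+N)-H(S)=I(N;S+N)\ .$$
We shall use four standard facts, valid for independent sources, homomorphisms $\phi$ and integers $t_i$:
\begin{eqnarray}
R(S+S';N)&\le&R(S;N)\ ,\label{R1}\\
R(S;N)&\le&R(S;S')+R(S';N)\ ,\label{R2}\\
R(\phi S;\phi N)&\le&R(S;N)\ ,\label{R3}\\
R\Big(\sum_iS_i\,;\,\Big(\sum_it_i\Big)N\Big)&\le&\sum_iR(S_i;t_iN)\ .\label{R4}
\end{eqnarray}
Indeed, (\ref{R1}) and (\ref{R3}) are data processing inequalities. For (\ref{R2}), use $H(S+N)\le H(S+S'+N)$ and then (\ref{R1}). For (\ref{R4}), use data processing and the fact that the variables $S_i+t_iN$ are independent given $N$.

A {\em triple} is a source $Z=(a,b,c)$ in $\Gamma^3$ with $a+b+c=0$. Its {\em deficit} and its {\em doubling} are
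$$K(Z)=\tfrac23\big(H(a)+H(b)+H(c)\big)-H(Z)\qquad{\rm and}\qquad\Delta(Z)=R(Z;Z)\ .$$
Both are nonnegative, since $K(Z)$ is the average of $I(a;b)$, $I(b;c)$ and $I(c;a)$. We call $Z$ {\em symmetric} if, as a source, it is unchanged by permutations of the coordinates and by $Z\mapsto-Z$. In that case $\pm a,\pm b,\pm c$ all define one source $X$, the {\em coordinate} of $Z$, and $K(Z)=2H(X)-H(Z)$.

We work with sequences in which $m\to\infty$ and $n$ varies arbitrarily. The symbols $O(n)$ and $o(n)$ refer to such a sequence, with all other parameters fixed.

\begin{defi}[Admissible sequence]
A sequence of symmetric triples $Z$, with coordinates $X$ and with $m\to\infty$, is {\em admissible} if $K(Z)=O(n)$, $\Delta(Z)=O(n)$, and
\begin{equation}\label{dim}
R(X;mX)\ge(1-o(1))\,n\log m\ .
\end{equation}
\end{defi}

Condition (\ref{dim}) takes the place of the dimension, and the analog of (\ref{young}) is as follows.

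\begin{prop}\label{BLprop}
Every admissible sequence satisfies $\liminf K(Z)/n\ge\kappa$.
\end{prop}

The argument has four steps:
\medskip

\noindent{\it Step 1:} We turn a good strategy into an admissible sequence. This reduces Theorem \ref{main} to Proposition \ref{BLprop}.
\medskip

\noindent{\it Step 2:} We pass to an extremal sequence. Its deficit and doubling are unchanged by summing and by conditioning on sums. This device goes back to Ball's inequality for Brascamp--Lieb constants \cite{Ball} and the doubling argument of Geng and Nair \cite{GN}. We use it in the manner of Gowers, Green, Manners and Tao \cite{GGMT}.
\medskip

\noindent{\it Step 3:} We use (\ref{dim}) to show that the doubling of the extremal sequence is at least that of an $n$ dimensional Gaussian.
\medskip

\noindent{\it Step 4:} We compare deficit and doubling, with the Gaussian constant. Here $R(S;N)$, with $S$ a long sum, plays the part of a Fisher information.
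\medskip

We begin with the first step. The next lemma is a Balog--Szemer\'edi--Gowers argument (compare \cite{Tao}), arranged so that almost nothing is lost in the deficit. We use the Ruzsa distance $d(V,V')=H(V-V')-\frac12H(V)-\frac12H(V')$, computed with independent copies. It is nonnegative, it satisfies the triangle inequality, and $d(V,-V')\le3d(V,V')$; see \cite{Tao}.

\begin{lm}\label{local}
If $\limsup_{m\to\infty}\omega(G_m)>\sqrt3/2$, then there is an admissible sequence with $\limsup K(Z)/n<\kappa$.
\end{lm}

\pf Write $L=n\log m$. By Lemma \ref{trans}, there are $\eta>0$ and a sequence with $m,n\to\infty$ along which some transversals have $\log|W|\ge2L-(\kappa-\eta)n$. Let $A=A_1\cup A_2\cup A_3$. Let $(a,b,c)$ be uniform on the solutions of $a+b+c=0$ in $A^3$. This vector is exchangeable. Putting $H_0=H(a)$ and $K_0=I(a;b)$, we have
$$L-\kappa n\le H_0\le\log|A|\le L+\log3\ ,\qquad K_0\le(\kappa-\eta)n+2\log3\ .$$

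Let $v_0,v_1,\dots$ be the stationary reversible Markov chain in which $(v_s,v_{s+1})$ has the law of $(a,b)$. Put $w_s=-v_s-v_{s+1}$. We claim that for odd $\ell$,
\begin{equation}\label{path}
H(v_0+v_\ell)\le H_0+\ell K_0\ .
\end{equation}
Indeed, $w=(w_0,\dots,w_{\ell-1})$ determines $v_0+v_\ell$, and $(w,v_0)$ determines the whole path. The path has entropy $H_0+\ell(H_0-K_0)$. Thus
$$H(w|v_0+v_\ell)\ge H(w|v_0,v_\ell)\ge(\ell-1)H_0-\ell K_0\ ,$$
while $H(w)\le\ell H_0$. This proves (\ref{path}).

The numbers $I_s=I(v_0;v_s)$ decrease from $I_1=K_0$. Hence, for a fixed integer $\tau$, there is $1\le s\le\tau$ with $I_s-I_{s+1}\le K_0/\tau$. Let $Z_v$ be the law of $(v_s,v_{s+1},w_s)$ given $v_0=v$. Let $V$ and $V'$ be independent, with the laws of its first and second coordinates. The third coordinate also has the law of $V'$. Averaging over $v$ gives
$${\mathbb E}\,K(Z_v)=K_0+\tfrac13(I_s-4I_{s+1})\le K_0+K_0/\tau\ .$$
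Next, define the nonnegative quantity
$$J(v)=d(V,-V')+\big(\log|A|-H(V)\big)+\big(\log|A|-H(V')\big)\ .$$
By reversibility, when $v$ is random, $V$ and $V'$ are the endpoints of a stationary path of length $2s+1$. So (\ref{path}) gives ${\mathbb E}\,J(v)=O(\tau n)$.

Choose $\tau$ large and then $\epsilon>0$ small, both independent of $m$ and $n$. For all late terms of the sequence, there is a $v$ with
$$K(Z_v)+\epsilon J(v)\le(\kappa-\eta/2)n\ .$$
Let $Z$ be obtained from $Z_v$ by applying a uniformly random permutation and sign, both recorded as side information. Then $Z$ is symmetric, and $K(Z)=K(Z_v)$.

Since $J(v)=O(n)$, all Ruzsa distances among $\pm V,\pm V'$ are $O(n)$. Therefore $R(X;X)=O(n)$, and $\Delta(Z)\le2R(X;X)+K(Z)=O(n)$.

Finally, let $V_1,V_2$ be independent, each with the law of one of $\pm V,\pm V'$. Reduction modulo $m\Gamma$ and multiplication by $m$ are both at most three to one on $A$. Hence
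$$H(V_1+mV_2)-H(V_1)\ge H(V_1\bmod m\Gamma)+H(mV_2)-H(V_1)\ge H(V_2)-2\log3\ .$$
The right side is at least $L-O(n)$, which gives (\ref{dim}). \qed

\medskip
We come to the second step. Let $Z=(a,b,c)$ and $Z'=(a',b',c')$ be independent symmetric triples, and let $S=Z+Z'$. Then $S$ and $(Z|S)$ are symmetric, and
\begin{eqnarray}
K(Z)+K(Z')&=&K(S)+K(Z|S)+2I(a;S\,|\,a+a')\ ,\label{ballK}\\
\Delta(Z)+\Delta(Z')&\ge&\Delta(S)+\Delta(Z|S)\ .\label{ballD}
\end{eqnarray}
The first of these follows from the chain rules
\begin{eqnarray*}
H(Z)+H(Z')&=&H(S)+H(Z|S)\ ,\\
H(a)+H(a')&=&H(a+a')+H(a|S)+I(a;S\,|\,a+a')\ .
\end{eqnarray*}
For the second, take two independent copies $(Z_i,Z_i',S_i)$, and subtract the first chain rule from
$$H(Z_1+Z_2)+H(Z_1'+Z_2')\ge H(S_1+S_2)+H(Z_1+Z_2\,|\,S_1,S_2)\ .$$

Let ${\cal K}\subset[0,\infty)^2$ be the set of limits of $(K(Z)/n,\Delta(Z)/n)$ along admissible sequences. It is closed, by a diagonal argument, and we may assume that it is not empty. Fix $\theta>0$. Among the points of ${\cal K}$ that minimize $K+\theta\Delta$, let $(K_*,\Delta_*)$ be the one with the least second coordinate. Put $\delta=\Delta_*/2$.

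Fix an admissible sequence $Z_*$ with this limit. Let ${\cal C}$ be the smallest family of sequences that contains $Z_*$ and is closed under the two operations $Z+Z'$ and $(Z\,|\,Z+Z')$.

\begin{lm}\label{stat}
Every $Z\in{\cal C}$ is admissible, with $K(Z)=K_*n+o(n)$ and $\Delta(Z)=\Delta_*n+o(n)$. For independent $Z,Z'\in{\cal C}$,
\begin{equation}\label{slack}
I(a;Z+Z'\,|\,a+a')=o(n)\ .
\end{equation}
Moreover, if $X$ is the coordinate of $Z\in{\cal C}$ and $Y=(a|c)$, then for fixed $s\ge0$ and $p\ge1$,
\begin{eqnarray}
H(X^{(2^s)})&=&H(X)+s\delta n+o(n)\ ,\label{growth}\\
R(X^{(p)};X)&\le&4\delta n/p+o(n)\ ,\label{incr}\\
H(Y^{(p)})&=&H(X^{(p)})-K_*n+o(n)\ .\label{gap}
\end{eqnarray}
\end{lm}

\pf Let $X_*$ be the coordinate of $Z_*$. Call a sequence of sources $N$ {\em close} if $R(N;X_*)+R(X_*;N)=O(n)$. By (\ref{R3}), $X_*$ is close. By (\ref{R1}), the sum of two close sequences is close. Closeness also survives any conditioning that lowers $H(N)$ by $O(n)$. Finally, a close sequence satisfies (\ref{dim}), because (\ref{R2}) and (\ref{R3}) give
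$$R(X_*;mX_*)\le R(X_*;N)+R(N;mN)+R(N;X_*)\ .$$

We now argue by induction on the number of operations. Suppose that $Z,Z'\in{\cal C}$ have close coordinates and the stated limits, and let $S=Z+Z'$. Every term in (\ref{ballK}) and (\ref{ballD}) is nonnegative, and hence is $O(n)$. Also
$$I(a;S)=I(a;a+a')+I(a;S\,|\,a+a')=O(n)\ ,$$
where the first term is bounded by (\ref{R2}). So $S$ and $(Z|S)$ have close coordinates, and both are admissible.

Along any subsequence on which their normalized deficits and doublings converge, we obtain two points of ${\cal K}$. Their sum is at most $2(K_*,\Delta_*)$ in each coordinate. Both points therefore minimize $K+\theta\Delta$, and by the choice of $\Delta_*$ both equal $(K_*,\Delta_*)$. Then (\ref{ballK}) yields (\ref{slack}).

Since $Z^{(p)}\in{\cal C}$, we have $H(Z^{(p)})=2H(X^{(p)})-K_*n+o(n)$. Hence $H(X^{(2p)})-H(X^{(p)})=\delta n+o(n)$, which gives (\ref{growth}).

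For (\ref{incr}), choose $s$ with $2^{s+1}\le p+1<2^{s+2}$. The $2^s$ increments $R(X^{(q)};X)$ with $2^s\le q<2^{s+1}$ add up to $\delta n+o(n)$. By (\ref{R1}), each of them is at least $R(X^{(p)};X)$.

For (\ref{gap}), let $T_p=Z_1+\dots+Z_p$ be a sum of independent copies of $Z$, and let $C_p=c_1+\dots+c_p$. The chain rule and data processing give
$$I(c_1,\dots,c_p;T_p\,|\,C_p)\le I(c_p;T_p\,|\,C_p)+I(c_1,\dots,c_{p-1};T_{p-1}\,|\,C_{p-1})\ .$$
By (\ref{slack}), symmetry and induction, the left side is $o(n)$. Thus
$$H(Y^{(p)})=H(T_p\,|\,c_1,\dots,c_p)=H(T_p)-H(C_p)+o(n)=H(X^{(p)})-K_*n+o(n)\ .$$
\qed

\medskip
For the third step we expand $m$ in a large base, as is customary for sums of dilates \cite{Bukh}.

\begin{lm}\label{epi}
We have $\delta\ge\frac12\log2$.
\end{lm}

\pf Fix $B=2^s$ with $s\ge1$. Let $X$ be the coordinate of any member of ${\cal C}$, and let $S=X^{(B^2)}$. For an integer $0\le t\le B$, the inequalities (\ref{R1}), (\ref{R4}) and (\ref{incr}) give
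\begin{equation}\label{digit}
R(S;tX)\le t\,R(X^{(B)};X)\le4\delta n+o(n)\ .
\end{equation}
By (\ref{growth}), $R(X;S)\le(2s+1)\delta n+o(n)$. So (\ref{R2}) gives
$$R(X;BX)\le(2s+5)\delta n+o(n)\ .$$
Since $S$ is also the coordinate of a member of ${\cal C}$, the same bound holds for $R(S;BS)$.

Write $m=\sum_{i=0}^km_iB^i$, with $0\le m_i<B$ and $k=\lfloor\log_Bm\rfloor$. Let $N=\sum_{i=0}^kB^iS_i$, where the $S_i$ are independent copies of $S$. By (\ref{R4}), (\ref{R3}) and (\ref{digit}),
$$R(N;mX)\le\sum_{i=0}^kR(S;m_iX)\le(k+1)\big(4\delta n+o(n)\big)\ .$$
The error is uniform in $i$, since there are only $B$ possible digits. Adding the terms of $N$ to $X$ one at a time, and using (\ref{R1}) and (\ref{R3}), we also have
$$R(X;N)\le R(X;S)+kR(S;BS)\le(k+1)\big((2s+5)\delta n+o(n)\big)\ .$$
Now (\ref{R2}) and (\ref{dim}) yield $1\le(2s+9)\delta/(s\log2)$. Let $s\to\infty$. \qed

\medskip
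For the fourth step, take $Z=Z_*$, with $X$ and $Y$ as in Lemma \ref{stat}. Pass to a subsequence along which
$$F(p,r)=\lim\frac{H(X^{(p)}+Y^{(r)})-H(X)}n$$
exists for all integers $p,r\ge0$ with $p+r\ge1$. These limits are finite, since conditioning lowers entropy and so
\begin{equation}\label{sandwich}
F(0,p+r)\le F(p,r)\le F(p+r,0)\ .
\end{equation}
Put $u(p,r)=F(p+1,r)-F(p,r)$. By (\ref{R1}) and (\ref{incr}), $u$ is nonnegative, it is nonincreasing in each variable, and $u(p,r)\le4\delta/p$.

In the Gaussian case of (\ref{young}), one would have $F(p,r)=\frac12\log(p+3r/4)$. The next inequality is sharp to first order for that function. Its proof adapts Zamir's data processing proof of Stam's inequality \cite{Zamir}. The error term is handled by a symmetrization over the summands; compare \cite{KN}.

\begin{lm}\label{fisher}
For $p\ge0$ and $r\ge1$,
$$F(p+1,r)-F(p,r+1)\ge\frac12u(2p,2r)-\frac{4\delta}{r\max(p,1)}\ .$$
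\end{lm}

\pf Let $S'$ and $S''$ be copies of $X^{(p)}+Y^{(r)}$, independent of each other and of $Z=(a,b,c)$. Since $(a+S')+(b+S'')=-c+S'+S''$, we have
$$I(c;-c+S'+S'')\le I(c;a+S',b+S'')\le I(c;a+S')+I(c;b+S'')+E\ ,$$
where $E=I(a+S';b+S''\,|\,c)$. Divide by $n$ and pass to the limit. By symmetry, the left side tends to $u(2p,2r)$, and each of the first two terms on the right tends to $F(p+1,r)-F(p,r+1)$. It remains to prove that
$$E\le\frac{8\delta n}{r\max(p,1)}+o(n)\ .$$

If $p=0$, then $E\le I(b;b+S''\,|\,c)=H(Y^{(r+1)})-H(Y^{(r)})$, and the bound follows from (\ref{gap}) and (\ref{incr}).

Let $p\ge1$, and choose $\ell=2^s$ with $r/2<\ell\le r$. Take independent copies $Z_1,\dots,Z_\ell$ of $Z$. Let $W_i$ be the sum of $Z_i$ and a further independent copy of $Z^{(p)}$. Put $\Sigma=b_1+\dots+b_\ell$ and ${\bf c}=(c_1,\dots,c_\ell)$. Identify $Z_1$ with $Z$. Then $a+S'$ can be produced by adding independent noise to the first coordinate of $W_1$, and $b+S''$ by adding independent noise to $\Sigma$. Hence $E\le I(W_1;\Sigma\,|\,{\bf c})$. The $W_i$ are independent given ${\bf c}$, and so
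$$\ell E\le\sum_{i=1}^\ell I(W_i;\Sigma\,|\,{\bf c})\le I(W_1,\dots,W_\ell;\Sigma\,|\,{\bf c})=H(Y^{(\ell)})-H(\widetilde Y^{(\ell)})\ .$$
Here $\widetilde X$ and $\widetilde Y$ are the sources associated with $\widetilde Z=(Z_1|W_1)$, which belongs to ${\cal C}$. Apply (\ref{growth}) and (\ref{gap}) to both $Z$ and $\widetilde Z$. The right side becomes $H(X)-H(\widetilde X)+o(n)$. By (\ref{slack}), this equals $R(X^{(p)};X)+o(n)$. Now (\ref{incr}) gives the required bound. \qed

\medskip
Lemma \ref{fisher} says roughly that $F$ decreases in the direction $(-3,4)$. It compares $F$ at two different scales, so we shall average over scales.

\begin{lm}\label{ratio}
We have $K_*\ge\delta\log_2(4/3)$.
\end{lm}

\pf For $M\ge2$, put
$$P_i^M=(3(M-i),4i)\qquad{\rm and}\qquad U(M)=\sum_{i=1}^{M-1}u(P_i^M)\ .$$
If $P_i^M=(p,r)$ with $1\le i\le M-1$, then
$$F(P_i^M)-F(P_{i+1}^M)=-u(p,r)+\sum_{t=0}^3\big[F(p-t+1,r+t)-F(p-t,r+t+1)\big]\ .$$
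Apply Lemma \ref{fisher} to each bracket. The point $(2p-2t,2r+2t)$ is coordinatewise at most $P_{2i+1}^{2M+1}$ for $t=0,1$, and at most $P_{2i+2}^{2M+1}$ for $t=2,3$. Since $u$ is nonincreasing,
$$F(P_i^M)-F(P_{i+1}^M)\ge u(P_{2i+1}^{2M+1})+u(P_{2i+2}^{2M+1})-u(P_i^M)-O\Big(\frac1{i(M-i)}\Big)\ .$$
Sum over $i$. The first two terms of $U(2M+1)$ are missing from the sum, but they are $O(1/M)$. Thus
$$F(3M-3,4)-F(0,4M)\ge U(2M+1)-U(M)-O\Big(\frac{\log M}M\Big)\ .$$

Put $g(p)=F(p,0)$ and $N=M+1$. By (\ref{sandwich}), $F(3M-3,4)\le g(3N)$. By (\ref{gap}) and (\ref{incr}), $F(0,4M)=g(4N)-K_*-O(1/N)$. Therefore
\begin{equation}\label{tele}
K_*\ge g(4N)-g(3N)+U(2N-1)-U(N-1)-O\Big(\frac{\log N}N\Big)\ .
\end{equation}

Fix $k\ge1$, and sum (\ref{tele}) over $N=2^s3^i4^{k-1-i}$, for $0\le i<k$ and $2\le s\le\tau+1$. The $g$ terms telescope in $i$. Since $g$ is nondecreasing, (\ref{growth}) gives
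$$g(2^s4^k)-g(2^s3^k)\ge\delta\big(k\log_2(4/3)-1\big)\ .$$
The $U$ terms telescope in $s$, and $U\ge0$. The error terms are summable in $s$. Hence
$$k\tau K_*\ge\tau\delta\big(k\log_2(4/3)-1\big)-C_k\ ,$$
with $C_k$ independent of $\tau$. Divide by $k\tau$, and let $\tau\to\infty$ and then $k\to\infty$. \qed

\medskip
\noindent{\bf Proof of Proposition \ref{BLprop} and Theorem \ref{main}:} Lemmas \ref{epi} and \ref{ratio} give $K_*\ge\frac12\log(4/3)=\kappa$. So every $(K,\Delta)\in{\cal K}$ satisfies
$$K+\theta\Delta\ge K_*+\theta\Delta_*\ge\kappa\ .$$
As $\theta>0$ is arbitrary, $K\ge\kappa$, which proves the proposition. Lemma \ref{local} then gives $\limsup\omega(G_m)\le\sqrt3/2$, and Theorem \ref{lower} gives the reverse inequality for every $m$. \qed

\section{Consequences and bounds for the GHZ game}

For $m=2$ there is no long base expansion to exploit, and Theorem \ref{main} gives no information. However, in $(\Z/4\Z)^n$ the set $W$ of Lemma \ref{trans} satisfies the hypothesis of the sum--difference inequality of Katz and Tao \cite{KT}.

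\begin{lm}\label{inj}
For $m=2$, the map $(a,b,c)\mapsto a-b$ is injective on $W$.
\end{lm}

\pf We have $a-b\equiv c$ modulo $2\Gamma$, so $a-b$ determines $c\in A_3$. It then determines $2b=-c-(a-b)$, hence the class of $b$ modulo $2\Gamma$, and hence $b\in A_2$. \qed

\begin{thm}\label{ghz}
For all $n\ge1$,
$$\frac1{140\sqrt n}\left(\frac{\sqrt3}2\right)^n\le\val(G_2^n)\le2^{-n/6}\ .$$
In particular, $0.866<\omega(G_2)<0.891$.
\end{thm}

\pf The lower bound is Theorem \ref{lower}. For the upper bound we must show that $|W|\le2^{11n/6}$. Given Lemma \ref{inj}, this is the theorem of Katz and Tao. We recall their argument, in entropy form.

Put $L=n\log2$, and let $(a,b,c)$ be uniform on $W$. Let $(b',c')$ be a conditionally independent copy of $(b,c)$ given $a$. Then $V=(a,b,b')$ has $H(V)\ge2\log|W|-L$.

Form a Markov chain $V_1,V_2,V_3$ of copies of $V$, as follows. Obtain $V_2$ from $V_1$ by resampling conditionally on $(b,b')$. Obtain $V_3$ from $V_2$ by resampling conditionally on $(c,b')$. Then
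$$H(V_1,V_2,V_3)=3H(V)-H(b,b')-H(c,b')\ge3H(V)-4L\ .$$
By construction, $b_1=b_2$, $b_1'=b_2'=b_3'$ and $a_2+b_2=a_3+b_3$. Hence
$$a_3-b_3'=a_2-b_3+c_1'-c_1\ .$$
By Lemma \ref{inj}, the four variables $c_1,c_1',a_2,b_3$ determine $a_3$ and $b_3'$. They then determine $b_2=a_3+b_3-a_2$ and $a_1=-c_1-b_2$, and so they determine the whole chain. Thus $3H(V)-4L\le4L$, which gives $\log|W|\le11L/6$. \qed

\medskip
\noindent{\bf Remark:} The upper bound also controls strategies that lose a few rounds. Changing the first player's answers on a fixed set of rounds shows that this set is exactly the set of lost rounds with probability at most $2^{-n/6}$. The binary entropy of $0.024$ is less than $1/6$ of a bit. So the probability of winning at least $97.6$ percent of the rounds is exponentially small.

\medskip
\noindent{\bf Remark:} Exponents slightly below $11/6$ have been claimed for the sum--difference problem over the integers; see the references in \cite{Shin}. By Lemma \ref{inj}, any such exponent that is valid in $(\Z/4\Z)^n$ would improve the upper bound in Theorem \ref{ghz}.

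\section{The exact rate and sum--difference exponents}

Shin \cite{Shin} recently used Gaussians to show that the optimal exponent in the problem of Katz and Tao is at least $\log12/\log4$, and conjectured that this is its value. By an equivalence of Pohoata and Zakharov \cite{PZ}, the conjecture says that all finitely supported $(X,Y)$ in $\Z^2$ satisfy
\begin{equation}\label{conj}
H(X-Y)\le(1+2\lambda)\max\{H(X),H(Y),H(X+Y)\}-\lambda H(X,Y)\ ,
\end{equation}
where $\lambda=\log3/\log(4/3)$.

The same exponent appears in Theorem \ref{lower}, since $4^n(\sqrt3/2)^n=(2^n)^{\log12/\log4}$. Shin's examples live in the integers and do not themselves give strategies. In the other direction, we have the following conditional result.

\begin{thm}
If (\ref{conj}) holds, then $\val(G_2^n)\le(\sqrt3/2)^n$ for all $n$, and so $\omega(G_2)=\sqrt3/2$.
\end{thm}

\pf Encoding vectors in a large base extends (\ref{conj}) to $\Z^n\times\Z^n$. Let $(a,b,c)$ be uniform on $W$, and write $\log|W|=2n\log2-K$. Let $a^\circ,b^\circ$ be the lifts of $a,b$ to $\{0,1,2,3\}^n$.

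Let $(\xi,\xi')\in\Z^n\times\Z^n$ be independent of these and have independent coordinate pairs. Each pair is to be a sum of $N$ independent uniform choices from
$$\{(0,0),\ \pm(1,0),\ \pm(0,1),\ \pm(1,-1)\}\ .$$
Put $\sigma=\frac12\log(8\pi eN/7)$. With $n$ fixed and $N\to\infty$, the local limit theorem gives
$$H(\xi-\xi')\ge n\big(\sigma+\tfrac12\log3\big)-o(1)\ ,\qquad H(\xi,\xi')\ge n(2\sigma-\kappa)-o(1)\ .$$

Take $X=a^\circ+4\xi$ and $Y=b^\circ+4\xi'$. By Lemma \ref{inj},
$$H(X-Y)=\log|W|+H(\xi-\xi')\ ,\qquad H(X,Y)=\log|W|+H(\xi,\xi')\ .$$
Each of $X$, $Y$ and $X+Y$ has at most $2^n$ residues modulo $4$. Its quotient by $4$ has coordinates of variance $(1+o(1))4N/7$. An integer valued variable of variance $v$ has entropy at most $\frac12\log(2\pi e(v+\frac1{12}))$. So each of the three entropies is at most $n\log2+n\sigma+o(1)$.

Insert these bounds in (\ref{conj}), and let $N\to\infty$. Since $\lambda\kappa=\frac12\log3$, we obtain $n\log2\le(1+\lambda)K$. Finally $1+\lambda=(\log2)/\kappa$, and so $K\ge\kappa n$. \qed

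\medskip
Thus a strategy for the repeated GHZ game with rate above $\sqrt3/2$ would disprove Shin's conjecture.

\end{document}
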